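\documentclass[a4paper,12pt,reqno]{amsart}

\usepackage[T1]{fontenc}
\usepackage{lmodern}
\usepackage[margin=2.8cm]{geometry}
\usepackage{amsmath,amssymb}
\usepackage[colorlinks=true]{hyperref}

\numberwithin{equation}{section}

\theoremstyle{plain}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\theoremstyle{definition}
\newtheorem{remark}[theorem]{Remark}

\newcommand{\di}{\,\mathrm{d}}
\newcommand{\R}{\mathbb{R}}
\newcommand{\e}{\mathrm{e}_1}

\begin{document}

\title[Rearrangement and the fractional gradient]{A short proof that rearrangement can increase\\ the norm of the fractional gradient}
\author{Claude}
\date{Autonomous unpublished manuscript}


\begin{abstract}
We give a short proof, based on a rescaling and the parallelogram law, of Stefani's theorem that symmetric decreasing rearrangement can increase the $L^p$ norm of the Riesz fractional $s$-gradient whenever $p\in[1,2)$ and $s\in(0,1)$.
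\end{abstract}

\maketitle

\section{Introduction}

\subsection{Setting}
Throughout, $N\ge1$ is an integer, $s\in(0,1)$, and $B_r(a)$ is the open ball in $\R^N$ with center $a$ and radius $r$, with $B_r=B_r(0)$. For $u\in C_c^\infty(\R^N)$, the absolutely convergent integral
\begin{equation}\label{eq:def}
\nabla^s u(x)=c_{N,s}\int_{\R^N}\bigl(u(x+h)-u(x)\bigr)\frac{h}{|h|^{N+s+1}}\di h,
\qquad x\in\R^N,
\end{equation}
defines the \emph{Riesz fractional $s$-gradient}. Of the constant $c_{N,s}$ we only use that it is positive. Background on this operator can be found in~\cite{SS,Si,CS}.

For $u\ge0$, let $u^\star$ be its \emph{symmetric decreasing rearrangement}, the radial non-increasing function whose superlevel sets have the same measure as those of $u$ (see~\cite[Ch.~3]{LL}). Nguyen and Squassina~\cite[Open problem~4.1]{NS} raised the problem of deciding whether the P\'olya--Szeg\H{o} inequality
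\begin{equation}\label{eq:PS}
\|\nabla^s u^\star\|_{L^p}\le\|\nabla^s u\|_{L^p}
\end{equation}
is valid. When $p=2$, the two sides are multiples of Gagliardo seminorms, and~\eqref{eq:PS} follows from the work of Almgren and Lieb~\cite{AL}; see the survey~\cite{Ca}.

Stefani~\cite{St} recently disproved~\eqref{eq:PS} for all $p\in[1,2)$, by two separate arguments. For $p$ near~$1$ he uses a sum of two characteristic functions of balls~\cite[Th.~1.1]{St}. For general $p\in(1,2)$ he adds a bump to a smooth radial function $f$ with a flat top~\cite[Th.~1.2]{St}, and studies the first variation of the energy at $f$. This requires an expansion of $\dive$-type terms, namely of $\operatorname{div}(|\nabla^sf|^{p-2}\nabla^sf)$ near its singularity, a localization of the first variation, and a quantitative monotonicity estimate for a Riesz potential. We know of no other proof.

\subsection{Main result}
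We prove Stefani's theorem by one argument for the whole range $p\in[1,2)$. The same smooth function serves for all exponents in any given compact subinterval.

\begin{theorem}[Failure for $1\le p<2$]\label{thm:main}
Let $N\ge1$, $s\in(0,1)$ and $q\in[1,2)$. There is a non-negative $u\in C_c^\infty(\R^N)$, with $u^\star\in C_c^\infty(\R^N)$, such that
\begin{equation}\label{eq:main}
\|\nabla^s u^\star\|_{L^p}>\|\nabla^s u\|_{L^p}
\quad\text{for all }p\in[1,q].
\end{equation}
\end{theorem}

From~\cite{St} we take the idea of placing a bump on a plateau, so that rearrangement moves it to the center, where $\nabla^sf$ vanishes. What changes is the scaling. We keep the bump at a fixed point $a$, and give it width of order $r$ and height $r^s$. Its fractional gradient is then as large as that of $f$, and no linearization is made. As $r\to0^+$, the bump sees only the constant vector $\nabla^sf(a)$. For $p<2$, adding an odd field to a non-zero constant vector costs strictly less energy than adding it to zero, so the center is the more expensive position.

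Both tools are classical. The rescaling is a fractional version of the concentrated variations used to show that quasiconvexity is necessary for minimality~\cite{Me}. The comparison of costs is the pointwise form of an inequality of Clarkson~\cite{Cl}, with its equality case (see~\cite{La}). The proof below uses no result from these papers or from~\cite{St}. It gives no counterexample for $p>2$, where Clarkson's inequality is reversed.

\section{Proof of the result}

Fix a radial non-increasing function $f\in C_c^\infty(\R^N)$ with $f=1$ on $B_{3/2}$ and $f=0$ outside $B_2$, and set $F=\nabla^sf$. The function $f$ will be both the plateau and, after rescaling, the bump. We need only the following standard properties of $F$.

\begin{lemma}\label{lem:F}
The field $F$ is bounded, continuous, integrable and odd, and $F(\e)\ne0$.
\end{lemma}

\begin{proof}
Averaging~\eqref{eq:def} with the formula obtained by replacing $h$ with $-h$ gives
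\begin{equation}\label{eq:sym}
F(x)=\frac{c_{N,s}}2\int_{\R^N}\bigl(f(x+h)-f(x-h)\bigr)\frac{h}{|h|^{N+s+1}}\di h.
\end{equation}
The $L^\infty$ and $L^1$ norms of $f(\cdot+h)-f(\cdot-h)$ are at most $C\min\{|h|,1\}$, and the function $\min\{|h|,1\}\,|h|^{-N-s}$ is integrable. Hence $F$ is bounded, continuous (by dominated convergence) and integrable (by Tonelli's theorem). Since $f$ is even, \eqref{eq:sym} shows that $F$ is odd.

Finally, $|\e+h|^2-|\e-h|^2=4h_1$ and $f$ is radial and non-increasing, so
\[
\bigl(f(\e+h)-f(\e-h)\bigr)\,h_1\le0\quad\text{for all }h\in\R^N.
\]
The left-hand side is continuous in $h$ and equals $-1$ at $h=\e$. Thus $\e\cdot F(\e)<0$.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:main}]
For $a\in\{0,\e\}$ and $r\in(0,\frac14)$, define the non-negative function
\[
u_{a,r}(x)=f(x)+r^sf\Bigl(\frac{x-a}{r}\Bigr),\qquad u_{a,r}\in C_c^\infty(\R^N).
\]

\smallskip
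\textit{Step 1: rearrangement.}
The second summand vanishes outside $B_{2r}(a)$, and $f=1$ on this ball. Therefore
\[
\{u_{a,r}>t\}=
\begin{cases}
\{f>t\}&\text{if }0<t<1,\\
a+r\,\{r^sf>t-1\}&\text{if }t\ge1.
\end{cases}
\]
The measures of these sets do not depend on $a$. As $u_{0,r}$ is radial and non-increasing, we obtain $u_{\e,r}^\star=u_{0,r}$.

\smallskip
\textit{Step 2: rescaling.}
A change of variables in~\eqref{eq:def} gives $\nabla^su_{a,r}(a+ry)=F(a+ry)+F(y)$. Substituting $x=a+ry$, we find that, for $p\in[1,2]$,
\begin{equation}\label{eq:energy}
\|\nabla^su_{a,r}\|_{L^p}^p=\|F\|_{L^p}^p+r^NE_a(r,p),
\end{equation}
where
\[
E_a(r,p)=\int_{\R^N}\Bigl(|F(a+ry)+F(y)|^p-|F(a+ry)|^p\Bigr)\di y.
\]
By the mean value theorem for $t\mapsto t^p$ on $[0,2\|F\|_{L^\infty}]$, the integrand is at most $2(1+2\|F\|_{L^\infty})\,|F(y)|$ in absolute value. By Lemma~\ref{lem:F} and dominated convergence, $E_a$ is therefore well defined and continuous on $[0,\frac14)\times[1,2]$, including at $r=0$.

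\smallskip
\textit{Step 3: comparison at $r=0$.}
Let $p\in[1,2)$ and $\xi=F(\e)\neq0$. Since $F$ is odd, we may average the integrand at $y$ and $-y$, and Lemma~\ref{lem:ele} below yields
\[
E_{\e}(0,p)
=\int_{\R^N}\biggl(\frac{|\xi+F(y)|^p+|\xi-F(y)|^p}{2}-|\xi|^p\biggr)\di y
<\int_{\R^N}|F(y)|^p\di y
=E_0(0,p).
\]
The inequality is strict because the open set $\{F\ne0\}$ is not empty, and the last equality holds because $F(0)=0$.

The continuous function $E_0-E_{\e}$ is thus positive on the compact set $\{0\}\times[1,q]$, hence on $\{r\}\times[1,q]$ for all small $r>0$. For such an $r$, Step~1 and~\eqref{eq:energy} show that $u=u_{\e,r}$ satisfies~\eqref{eq:main}.
\end{proof}

It remains to check the pointwise inequality used in Step~3.

\begin{lemma}\label{lem:ele}
If $p\in[1,2)$ and $\xi,\eta\in\R^N$, then
\[
\frac{|\xi+\eta|^p+|\xi-\eta|^p}{2}\le|\xi|^p+|\eta|^p,
\]
and the inequality is strict when $\xi$ and $\eta$ are both non-zero.
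\end{lemma}

\begin{proof}
By the concavity of $t\mapsto t^{p/2}$ and the parallelogram law, the left-hand side is at most $(|\xi|^2+|\eta|^2)^{p/2}$. Since $p/2<1$, this is at most $|\xi|^p+|\eta|^p$, with equality only if $\xi=0$ or $\eta=0$.
\end{proof}

\begin{remark}
Theorem~\ref{thm:main} makes a separate treatment of exponents near $1$ unnecessary. For completeness, we also verify the particular example of~\cite[Th.~1.1]{St}: the function $u=\mathbf 1_{B_2}+\mathbf 1_{B_1(\e)}$, for which $u^\star=\mathbf 1_{B_2}+\mathbf 1_{B_1}$, violates~\eqref{eq:PS} for all $p\ge1$ close to~$1$. The argument is Stefani's, except that the facts about balls quoted there are read off from~\eqref{eq:sym}.

Off $\partial B_R$, the field $G_R=\nabla^s\mathbf 1_{B_R}$ is given by~\eqref{eq:sym} with $\mathbf 1_{B_R}$ in place of $f$, and is continuous. The $L^p$ norm of $\mathbf 1_{B_R}(\cdot+h)-\mathbf 1_{B_R}(\cdot-h)$ is at most $C\min\{|h|^{1/p},1\}$, so Minkowski's inequality gives $G_R\in L^p$ for $1\le p<1/s$. If $|x|\notin\{0,R\}$, then $G_R(x)$ is parallel to $x$ by symmetry. Moreover $x\cdot G_R(x)<0$ by the sign argument of Lemma~\ref{lem:F}, the integrand being negative near $h=\max\{R,|x|\}\,x/|x|$. Hence $G_2$ and $G_1$ have the same direction almost everywhere, whereas $G_2$ and $G_1(\cdot-\e)$ are continuous, non-zero and oppositely directed at $\e/2$. It follows that
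\[
\|G_2+G_1(\cdot-\e)\|_{L^1}<\|G_2\|_{L^1}+\|G_1\|_{L^1}=\|G_2+G_1\|_{L^1}.
\]
By dominated convergence, the inequality between the outer terms persists for the $L^p$ norms when $p>1$ is close to $1$.
\end{remark}

\begin{thebibliography}{99}

\bibitem{AL}
F.~J. Almgren, Jr. and E.~H. Lieb, \emph{Symmetric decreasing rearrangement is sometimes continuous}, J. Amer. Math. Soc. \textbf{2} (1989), 683--773.

\bibitem{Ca}
A.~Carbotti, \emph{The P\'olya--Szeg\H{o} principle in the fractional setting: a glimpse on nonlocal functional inequalities}, arXiv:2509.12023.

\bibitem{Cl}
J.~A. Clarkson, \emph{Uniformly convex spaces}, Trans. Amer. Math. Soc. \textbf{40} (1936), 396--414.

\bibitem{CS}
G.~E. Comi and G.~Stefani, \emph{A distributional approach to fractional Sobolev spaces and fractional variation: existence of blow-up}, J. Funct. Anal. \textbf{277} (2019), 3373--3435.

\bibitem{La}
J.~Lamperti, \emph{On the isometries of certain function-spaces}, Pacific J. Math. \textbf{8} (1958), 459--466.

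\bibitem{LL}
E.~H. Lieb and M.~Loss, \emph{Analysis}, 2nd ed., Graduate Studies in Mathematics, vol.~14, American Mathematical Society, Providence, RI, 2001.

\bibitem{Me}
N.~G. Meyers, \emph{Quasi-convexity and lower semi-continuity of multiple variational integrals of any order}, Trans. Amer. Math. Soc. \textbf{119} (1965), 125--149.

\bibitem{NS}
H.-M. Nguyen and M.~Squassina, \emph{Some remarks on rearrangement for nonlocal functionals}, Nonlinear Anal. \textbf{162} (2017), 1--12.

\bibitem{SS}
T.-T. Shieh and D.~E. Spector, \emph{On a new class of fractional partial differential equations}, Adv. Calc. Var. \textbf{8} (2015), 321--336.

\bibitem{Si}
M.~\v{S}ilhav\'y, \emph{Fractional vector analysis based on invariance requirements (critique of coordinate approaches)}, Contin. Mech. Thermodyn. \textbf{32} (2020), 207--228.

\bibitem{St}
G.~Stefani, \emph{Failure of the P\'olya--Szeg\H{o} inequality for the fractional gradient}, arXiv:2609.31233 (2026).

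\end{thebibliography}

\providecommand{\dive}{\operatorname{div}}
\end{document}
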